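\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\area}{\operatorname{Area}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Growth of entropy for transcendental H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transcendental H\'enon maps $(z,w)\mapsto(f(z)-\delta w,z)$ are known to have infinite topological entropy. We show that the entropy on the bidisk of radius $R$ is $\log A(R,f)+o(1)$, where $A(R,f)$ is the mean covering number of $f$, outside a set of radii of finite logarithmic measure. A two-sided estimate of the same kind holds for all compositions of H\'enon maps. We also prove that every transcendental H\'enon map has an ergodic measure of infinite entropy, and infinitely many saddle cycles of each period greater than two.
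\end{abstract}

\maketitle

\section{Introduction}

Given a non-affine entire function $f$ and a complex number $\delta\neq0$, the automorphism
$$
F(z,w)=(f(z)-\delta w,z)
$$
of $\C^2$ is called a \emph{H\'enon map}, polynomial or transcendental according to the nature of $f$. Its topological entropy is $\log\deg f$ in the first case, and Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP} proved that it is infinite in the second. We show that the relation between entropy and degree persists for transcendental maps, when both are measured at a finite scale.

Let $K_R$ be the set of points whose full orbit stays in the closed bidisk of radius $R$, and let $h(F,R)$ be the topological entropy of $F$ on $K_R$. The mean covering number and the Ahlfors--Shimizu characteristic of $f$ are
$$
A(R,f)=\frac1\pi\int_{|z|<R}\frac{|f'|^2\,dx\,dy}{(1+|f|^2)^2},\qquad
T(R,f)=\frac1{4\pi}\int_0^{2\pi}\log\big(1+|f(Re^{i\vartheta})|^2\big)\,d\vartheta .
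$$
For a polynomial, $A(R,f)\to\deg f$. For a transcendental function, both $A(R,f)$ and $T(R,f)/\log R$ tend to infinity.

\begin{thm}\label{thm:main}
Let $F$ be any transcendental H\'enon map. Then
$$
h(F,R)=\log A(R,f)+O\bigg(\Big(\frac{\log R}{T(R,f)}\Big)^{1/5}\bigg)=\log A(R,f)+o(1)
$$
as $R\to\infty$ outside a set of finite logarithmic measure.
\end{thm}

The exceptional set cannot be omitted in general, see Section \ref{section:lacunary}.

The method also applies to compositions $F=F_k\circ\dots\circ F_1$ of H\'enon maps $F_j(z,w)=(f_j(z)-\delta_jw,z)$. Extend $f_j$ and $\delta_j$ periodically to $j\in\Z$. A point $(z_1,z_0)$ determines a sequence $(z_n)_{n\in\Z}$ through
\begin{equation}\label{eq:orbit}
z_{n+1}=f_n(z_n)-\delta_nz_{n-1},
\end{equation}
and $F^i(z_1,z_0)=(z_{ik+1},z_{ik})$. We now put $K_R=\{|z_n|\le R\text{ for all }n\in\Z\}$, and define $h(F,R)$ as before.

\begin{thm}\label{thm:comp}
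Let $F=F_k\circ\dots\circ F_1$ be a composition of H\'enon maps, at least one of which is transcendental. For every $\lambda>1$ we have, as $R\to\infty$,
$$
\sum_{j=1}^k\log A(R/\lambda,f_j)-o(1)\le h(F,R)\le\sum_{j=1}^k\log A(\lambda R,f_j)+o(1).
$$
In particular $F$ has infinite topological entropy.
\end{thm}

For a single map it follows that the upper and lower limits of $h(F,R)/\log R$ are the order and the lower order of $f$. For $f(z)=e^z$ we have $A(R,f)\sim R/\pi$, hence $h(F,R)=\log(R/\pi)+o(1)$ for every $\delta$, with no exceptional radii. For compositions we do not claim the sharper form of Theorem \ref{thm:main}, whose proof does not extend when the factors grow at very different rates.

The Variational Principle provides ergodic measures of arbitrarily large finite entropy. Whether there is always an ergodic measure of infinite entropy is stated as an open question in \cite{ABFP26}, where such measures are constructed for three classes of entire functions. For H\'enon maps the answer is positive.

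\begin{thm}\label{thm:ergodic}
Every transcendental H\'enon map has an ergodic invariant Borel probability measure of infinite entropy.
\end{thm}

Our last result settles the question left open at the end of \cite[Section 4]{ABFP}. The bound on the period is optimal, since cycles of periods $1$ and $2$ may be absent \cite{ABFP2}.

\begin{thm}\label{thm:saddle}
For each $N\ge3$, every transcendental H\'enon map has infinitely many saddle cycles of exact period $N$.
\end{thm}

\medskip

The entropy of polynomial H\'enon maps and their compositions was computed by Friedland and Milnor \cite{FM} and Smillie \cite{Smillie}, building on work of Gromov \cite{Gromov} and Yomdin \cite{Yomdin}. Dujardin \cite{Dujardin} extended the formula to H\'enon-like maps, and obtained the first transcendental examples of infinite entropy. In one variable, infinite entropy was proved by Wendt \cite{Wendt} and by Benini, Forn{\ae}ss and Peters \cite{BFP}. Wendt's method was carried over to H\'enon maps in \cite{ABFP}, and to shift-like maps by Kaur \cite{Kaur}. It rests on normal families and gives no rate. Values of $h(F,R)$ were known for the radii at which $F$ is H\'enon-like, as in the lacunary examples of \cite[Section 5]{ABFP}, but for a function such as $e^z$ there are no large radii of this kind.

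\subsection{Outline of the proof}

As in the polynomial case, we compute the entropy from the growth of the area of iterated lines. The difficulty is that $f$ is not proper, so that restricting to a bidisk creates new boundary at every step. We replace the restriction by a product of cutoff functions along the orbit, and measure the boundary by the Dirichlet integral of this product. Weighted area and Dirichlet integral then satisfy a pair of recursive inequalities. If the cutoff has small energy, these force the area to be multiplied at each step by almost exactly $A(R,f)$. A suitable cutoff is obtained by truncating the Green potential of the spherical area form pulled back by $f$.

\medskip

Section \ref{section:prelim} collects background material. Theorems \ref{thm:main} and \ref{thm:comp} are proved in Section \ref{section:proof}. In Section \ref{section:ergodic} we show that all saddle cycles are homoclinically related, and deduce Theorem \ref{thm:ergodic}. Theorem \ref{thm:saddle} is proved in Section \ref{section:periodic}, and Section \ref{section:lacunary} contains an example with exceptional radii.

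\section{Preliminaries}\label{section:prelim}

We write $\D_r(x)$ for the open disk of center $x$ and radius $r$, with $\D_r=\D_r(0)$ and $\D=\D_1$.

\subsection{Entropy}

If $K$ is compact and invariant, then
$$
\htop(K,F)=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log s(n,\eta),
$$
where $s(n,\eta)$ is the largest cardinality of an $(n,\eta)$-separated subset of $K$. We use the following local form of Yomdin's theorem \cite{Yomdin}.

\begin{thm}[Yomdin]\label{thm:yomdin}
Let $g$ be a $C^\infty$ self-map of a compact Riemannian manifold, and let $\Sigma$ be a smoothly embedded closed disk. For every $\gamma>0$ there are $\eta,C>0$ such that $\area g^n(S)\le Ce^{\gamma n}$ whenever $S\subset\Sigma$ is a Borel set and $S,g(S),\dots,g^n(S)$ have diameter at most $\eta$.
\end{thm}

\begin{corollary}\label{cor:yomdin}
Let $F$ be an automorphism of $\C^2$, let $X$ be compact and let $\Sigma$ be a complex line. Put $X_n=\bigcap_{j=0}^nF^{-j}(X)$ and $K=\bigcap_{j\in\Z}F^{-j}(X)$. Then
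$$
\limsup_{n\to\infty}\frac1n\log\area F^n(\Sigma\cap X_n)\le\htop(K,F).
$$
\end{corollary}

\begin{proof}
Put $h=\htop(K,F)$ and fix $\gamma,\eta>0$. For some $m$ we can cover $K$ by at most $e^{m(h+\gamma)}$ open sets whose images under $F^0,\dots,F^{m-1}$ have diameter at most $\eta$. By compactness their union contains $\bigcap_{|j|\le n_0}F^{-j}(X)$ for some $n_0$. Cutting the time interval $[n_0,n-n_0]$ into blocks of length $m$, we cover $X_n$ by $O(e^{n(h+\gamma)})$ subsets whose images under $F^0,\dots,F^n$ have diameter at most $\eta$. Now apply Theorem \ref{thm:yomdin} to a smooth self-map of the $4$-sphere that agrees with $F$ near $X$.
\end{proof}

\subsection{Potentials}

We normalize $dd^cv=\frac1{2\pi}\Delta v\,dx\,dy$ and $dv\wedge d^cv=\frac1{2\pi}|\nabla v|^2dx\,dy$. Let
$$
\ell(z)=\tfrac12\log(1+|z|^2),\qquad\omega=dd^c\ell .
$$
Then $\omega$ has mass $1$ and $A(R,f)=\int_{\D_R}f^*\omega$. For a measure $\mu$ with $0\le\mu\le C\omega$ we denote its mass by $\|\mu\|$, and define its potential by
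$$
U^\mu(z)=\int\big(\ell(z)+\ell(\zeta)-\log|z-\zeta|\big)\,d\mu(\zeta).
$$
The kernel is nonnegative, so $U^\mu$ is nonnegative and increases with $\mu$. Moreover $U^\mu$ is bounded and $C^1$, and $dd^cU^\mu=\|\mu\|\omega-\mu$.

We write $\|\phi\|_\alpha^2=\int\phi^2d\alpha$ and $\|\nabla\phi\|^2=\int d\phi\wedge d^c\phi$. The next lemma is a weighted version of the first covering theorem of Ahlfors (see \cite[Chapter 5]{Hayman}), with the Dirichlet integral in place of the boundary length.

\begin{lemma}\label{lem:compare}
Let $\phi\colon\C\to[0,1]$ be locally Lipschitz, and let $\alpha_1,\alpha_2$ be positive measures with locally bounded densities. Suppose that $\alpha_1-\alpha_2=dd^cv$, where $v$ is $C^1$ and has oscillation at most $B$ on $\{\phi>0\}$. Then
$$
\|\phi\|_{\alpha_1}\le\|\phi\|_{\alpha_2}+2\sqrt B\,\|\nabla\phi\|.
$$
\end{lemma}

\begin{proof}
There are compactly supported Lipschitz functions increasing to $1$ whose Dirichlet integrals tend to $0$. Multiplying by them, we may assume that $\phi$ has compact support. We may also assume that $0\le v\le B$ on $\{\phi>0\}$. Put $Y=\|\phi\|_{\alpha_2}$, $e=\|\nabla\phi\|$ and $Z^2=\int\phi^2dv\wedge d^cv$. Integration by parts gives
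$$
Z^2=-\int\phi^2v\,dd^cv-2\int\phi v\,d\phi\wedge d^cv\le BY^2+2BeZ,
$$
hence $Z\le\sqrt B\,Y+2Be$. Therefore
$$
\|\phi\|_{\alpha_1}^2=Y^2-2\int\phi\,d\phi\wedge d^cv\le Y^2+2eZ\le(Y+2\sqrt B\,e)^2.\qedhere
$$
\end{proof}

\subsection{Islands and quasi-normality}

This subsection is used only in Sections \ref{section:ergodic} and \ref{section:periodic}. An \emph{island} of a holomorphic function $g$ over a disk $Q$ is a component of $g^{-1}(Q)$ that is relatively compact in the domain of $g$. It is \emph{simple} if $g$ is injective on it. For the following form of Ahlfors' theorem see \cite{Bergweiler}.

\begin{thm}[Ahlfors]\label{thm:ahlfors}
Let $(g_i)$ be a sequence of holomorphic functions on a domain, with no normal subsequence. Given two disks in $\C$ with disjoint closures, for all large $i$ the function $g_i$ has an island over one of them. Given three such disks, it has a simple island over one of them.
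\end{thm}

Let $f$ be transcendental and put $\tilde f_R(z)=f(Rz)/R$. Following \cite{Wendt,ABFP}, we speak of the \emph{quasi-normal case} if every sequence in $(\tilde f_n)_{n\ge1}$ has a subsequence that converges locally uniformly, possibly to $\infty$, outside a finite set. In the opposite case there are a sequence $R_i\to\infty$ and infinitely many points near which no subsequence of $(\tilde f_{R_i})$ is normal \cite[Section 2.2]{ABFP}.

For $R>|f(0)|$ let $V(R)$ be the component of $f^{-1}(\D_R)$ containing $0$. For a zero $\alpha\ne0$ of $f$ let $W(\alpha)$ be the component of $f^{-1}(\D_{|\alpha|})$ containing $\alpha$. The first two statements below are essentially in \cite{Wendt}.

\begin{lemma}\label{lem:qn}
In the quasi-normal case the following hold.
\begin{enumerate}
\item Every sequence $R_i\to\infty$ has a subsequence along which $\tilde f_{R_i}\to\infty$ locally uniformly outside a finite set.
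\item $V(R)\subset\D_{o(R)}$, and the degree of the proper map $f\colon V(R)\to\D_R$ tends to infinity with $R$.
\item The function $f$ has infinitely many zeros, and $W(\alpha)\subset\D_{o(|\alpha|)}(\alpha)$ as $\alpha\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $R_i$ by its integer part does not affect convergence. A finite limit would give $|f|=O(R_i)$ on circles of radius comparable to $R_i$, which is impossible. This proves (1). The inclusions in (2) and (3) follow by applying (1) on small circles that avoid the finite set, centered at $0$ and at a limit point of $\alpha/|\alpha|$ respectively. The domains $V(R)$ exhaust $\C$ and $f$ takes some value infinitely often. Hence the degree, which is the number of zeros in $V(R)$, tends to infinity.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:comp}}\label{section:proof}

In this section $C$ denotes positive constants that depend only on the functions $f_j$ and the numbers $\delta_j$.

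\subsection{From cutoffs to entropy}

\begin{definition}
Let $f$ be entire and let $\chi\colon\C\to[0,1]$ be Lipschitz. Put $\mu[\chi]=\chi^2f^*\omega$ and $\nu[\chi]=d\chi\wedge d^c\chi$. We call $\chi$ a \emph{cutoff for $f$ of type $(m,b,L)$} if
$$
U^{\mu[\chi]}\le bm,\qquad\|\nu[\chi]\|\le m/L,\qquad U^{\nu[\chi]}\le bm/L.
$$
\end{definition}

\begin{prop}\label{prop:entropy}
Let $F$ be as in Theorem \ref{thm:comp} and let $R$ be sufficiently large. Suppose that $b\ge\log R$ and $\theta:=\sqrt{b/L}\le1/400$. For each transcendental $f_j$ let $\chi_j$ be a cutoff of type $(m_j,b,L)$, with $m_j\ge2$. For each polynomial $f_j$ put $m_j=\deg f_j$.
\begin{enumerate}
\item If each $\chi_j$ vanishes outside $\D_R$ and $\|\mu[\chi_j]\|\ge m_j$, then
$$h(F,R)\ge\log(m_1\cdots m_k)-C\theta.$$
\item If each $\chi_j$ vanishes outside $\D_{2R}$, equals $1$ on $\{|z|\le R,\ |f_j(z)|\le R^2\}$, and satisfies $\|\mu[\chi_j]\|\le m_j$, then
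$$h(F,R)\le\log(m_1\cdots m_k)+C\theta.$$
\end{enumerate}
\end{prop}

\begin{proof}
For a polynomial $f_j$ put $\chi_j\equiv1$. Then $\|\mu[\chi_j]\|=m_j$, and $\chi_j$ is of type $(m_j,b,L)$ for large $R$, because $f_j^*\omega\le C\omega$. Extend $\chi_n$ and $m_n$ periodically, and write $\mu_n=\mu[\chi_n]$, $\nu_n=\nu[\chi_n]$. Let $S=R$ in case (1) and $S=2R$ in case (2).

Fix $|c|\le S$ and put $z_0=c$, $z_1=\zeta$. By \eqref{eq:orbit} each $z_n$ is an entire function of $\zeta$. Define
$$
\phi_n=\prod_{j=1}^{n-1}\chi_j\circ z_j,\qquad
x_n=\frac{\|\phi_n\|_{z_n^*\omega}}{\sqrt{m_1\cdots m_{n-1}}},\qquad
y_n=\frac{\sqrt b\,\|\nabla\phi_n\|}{\sqrt{m_1\cdots m_{n-1}}}.
$$
Thus $x_1=1$ and $y_1=0$.

\smallskip
\emph{Step 1: bounds along orbits.} Suppose that $f_j$ is a polynomial, $|z_j|>R$ and $|z_j|\ge|z_{j-1}|$. As $\deg f_j\ge2$ and $R$ is large, we have $|z_{j+1}|>|z_j|$. Hence, where $\phi_n>0$, a maximum of $|z_0|,\dots,|z_n|$ that exceeds $S$ can only be attained at the last index. That is,
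\begin{equation}\label{eq:max}
|z_j|\le\max(S,|z_n|)\quad\text{on }\{\phi_n>0\},\qquad0\le j\le n.
\end{equation}
We claim that
\begin{equation}\label{eq:close}
|\ell(z_{n+1})-\ell(f_n(z_n))|\le2\log R\quad\text{on }\{\phi_{n+1}>0\}.
\end{equation}
If $|z_n|\le S$, then $|z_{n-1}|\le S$ and we use $|\ell(x+y)-\ell(x)|\le\log(1+|y|)$. Otherwise $f_n$ is a polynomial and $|\delta_nz_{n-1}|\le|\delta_nz_n|\le|f_n(z_n)|/2$, so the difference is at most $\log2$.

\smallskip
\emph{Step 2: the recursion.} The product rule gives $\|\nabla\phi_{n+1}\|\le\|\nabla\phi_n\|+\|\phi_n\|_{z_n^*\nu_n}$. Lemma \ref{lem:compare}, applied with the potential $U^{\nu_n}\circ z_n$, gives
$$
\|\phi_n\|_{z_n^*\nu_n}\le\sqrt{m_n/L}\,\|\phi_n\|_{z_n^*\omega}+2\theta\sqrt{m_n}\,\|\nabla\phi_n\|.
$$
Since $m_n^{-1/2}+2\theta\le3/4$, we obtain
\begin{equation}\label{eq:y}
y_{n+1}\le\tfrac34y_n+\theta x_n.
\end{equation}
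Next, observe that $\|\phi_{n+1}\|_{(f_n\circ z_n)^*\omega}=\|\phi_n\|_{z_n^*\mu_n}$. We apply Lemma \ref{lem:compare} in both directions to each side. By \eqref{eq:close}, the left side differs from $\|\phi_{n+1}\|_{z_{n+1}^*\omega}$ by at most $4\sqrt b\,\|\nabla\phi_{n+1}\|$. The right side differs from $\|\mu_n\|^{1/2}\|\phi_n\|_{z_n^*\omega}$ by at most $2\sqrt{bm_n}\,\|\nabla\phi_n\|$. By induction all these quantities are finite, and
\begin{equation}\label{eq:x}
\Big|x_{n+1}-\sqrt{\|\mu_n\|/m_n}\;x_n\Big|\le2y_n+4y_{n+1}.
\end{equation}

Suppose that $x_n\le M$ and $y_n\le8\theta M$. Then $y_{n+1}\le7\theta M$ by \eqref{eq:y}, and the right side of \eqref{eq:x} is at most $44\theta M$. In case (1) we take $M=x_n$, and find $x_{n+1}\ge(1-44\theta)x_n$ and $y_{n+1}\le8\theta x_{n+1}$. In case (2) we take $M=(1+44\theta)^{n-1}$. By induction,
\begin{equation}\label{eq:growth}
x_n\ge(1-44\theta)^{n-1}\ \text{ in case (1)},\qquad x_n\le(1+44\theta)^{n-1}\ \text{ in case (2)}.
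\end{equation}
These bounds also hold after a cyclic permutation of the factors.

\smallskip
\emph{Step 3: proof of (1).} The set $K_R$ is the maximal invariant subset of the compact set $X=\{|z_j|\le R,\ 0\le j\le k\}\subset\C^2$. Let $\Sigma=\{z_0=0\}$ and $n=(i+2)k$. One of $f_{n-k},\dots,f_{n-1}$ is transcendental, and \eqref{eq:max} applied at that index shows that $\{\phi_n>0\}\subset\Sigma\cap X_i$. Viewed as functions on $\C^2$, we have $z_n=z_{2k}\circ F^i$, and $z_{2k}$ has bounded derivative on $X$. Hence
$$
m_1\cdots m_{n-1}\,x_n^2\le C_R\area F^i(\Sigma\cap X_i),
$$
with $C_R$ independent of $i$. Now (1) follows from \eqref{eq:growth} and Corollary \ref{cor:yomdin}.

\smallskip
\emph{Step 4: proof of (2).} We use Gromov's argument \cite{Gromov}. Let $n=ik$, and let $\Gamma\subset\C^{n+1}$ be the closed complex surface formed by the solutions $(z_0,\dots,z_n)$ of \eqref{eq:orbit}. An $(i,2\eta)$-separated subset of $K_R$ yields points of $\Gamma$ whose Euclidean $\eta$-balls are disjoint. Let $\Omega$ be the part of $\Gamma$ covered by these balls. By Lelong's inequality each ball contributes volume at least $\pi^2\eta^4/2$. By Wirtinger's formula,
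$$
\operatorname{Vol}(\Omega)=\sum_{0\le j<l\le n}\int_\Omega z_j^*\omega_0\wedge z_l^*\omega_0,
$$
where $\omega_0$ is the Euclidean area form.

On $K_R$ we have $|f_j(z_j)|\le(1+|\delta_j|)R\le R^2$, so $\chi_j(z_j)=1$. Given $\gamma\in(0,1)$, for all small $\eta$ we therefore have $|z_j|\le2R$ and $\chi_j(z_j)\ge1-\gamma$ on $\Omega$, for all $j$ and $n$. To estimate the term $(j,l)$, use the global coordinates $(c,\zeta)=(z_j,z_{j+1})$ on $\Gamma$ and integrate first in $\zeta$. Since $\omega_0\le C_R\,\omega$ on $\D_{2R}$, the bound \eqref{eq:growth} shows that this term is at most
$$
C'_R\,(1-\gamma)^{-2n}(1+44\theta)^{2n}(m_1\cdots m_k)^i .
$$
There are at most $n^2$ terms. We obtain (2) by letting $i\to\infty$, then $\eta\to0$, then $\gamma\to0$.
\end{proof}

\subsection{Construction of cutoffs}

Fix a transcendental function $f$, and write $u=\ell\circ f$, $A(\rho)=A(\rho,f)$ and $T(\rho)=T(\rho,f)$. Put $a(t)=A(e^t)$ and $\tau(t)=T(e^t)$, so that $\tau'=a$. The function $(t-1)a-\tau$ has derivative $(t-1)a'$, so it tends to infinity along with $a$. Thus for large $t$
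\begin{equation}\label{eq:tau}
\tau(t)\le(t-1)\,a(t).
\end{equation}

From now on all radii are assumed large. Let $H_\rho$ be the harmonic function on $\D_\rho$ with boundary values $u$. Put $G_\rho=H_\rho-u$ on $\D_\rho$, and $G_\rho=0$ elsewhere. On $\D_\rho$ we have
$$
G_\rho(z)=\int_{\D_\rho}g_\rho(z,\zeta)\,f^*\omega(\zeta),\qquad g_\rho(z,\zeta)=\log\frac{|\rho^2-z\bar\zeta|}{\rho\,|z-\zeta|}.
$$
Hence $0\le G_\rho\le H_\rho$ on $\D_\rho$, and $G_\rho$ increases with $\rho$. As $H_\rho(0)=T(\rho)$, Harnack's inequality gives
\begin{equation}\label{eq:harnack}
\frac\epsilon4\,T(\rho)\le H_\rho(z)\le\frac4\epsilon\,T(\rho)\qquad\text{for }|z|\le e^{-\epsilon}\rho,\quad0<\epsilon\le2.
\end{equation}
Our cutoffs are the Lipschitz functions
$$
\chi_{\rho,L}=\min(1,G_\rho/L).
$$
Let $U_\rho$ denote the potential of the restriction of $f^*\omega$ to $\D_\rho$.

\begin{lemma}\label{lem:cutoff}
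The function $\chi=\chi_{\rho,L}$ satisfies
$$
U^{\mu[\chi]}\le U_\rho,\qquad L\|\nu[\chi]\|\le A(\rho),\qquad L\,U^{\nu[\chi]}\le U_\rho+A(\rho)\ell(\rho).
$$
If $0<\epsilon\le1$ and $L\le\epsilon T(\rho)/20$, then $\chi=1$ on $\{|z|\le e^{-\epsilon}\rho,\ u\le L\}$.
\end{lemma}

\begin{proof}
The first inequality is clear, and the last statement follows from \eqref{eq:harnack}. Let $\psi=\int_0^{G_\rho}\min(1,s/L)\,ds$. Then $0\le\psi\le G_\rho$, and $\nabla\psi=\chi\nabla G_\rho$ is Lipschitz on $\C$, because $\chi$ vanishes on $\partial\D_\rho$. Differentiating once more gives
$$
L\,\nu[\chi]=\chi f^*\omega+dd^c\psi .
$$
Since $\psi$ has compact support, the second inequality follows, and
$$
L\,U^{\nu[\chi]}=U^{\chi f^*\omega}-\psi+\int\psi\,\omega\le U_\rho+\int G_\rho\,\omega .
$$
Finally $\int_{\D_\rho}g_\rho(\cdot,\zeta)\,\omega=\ell(\rho)-\ell(\zeta)$, so $\int G_\rho\,\omega\le A(\rho)\ell(\rho)$.
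\end{proof}

\begin{lemma}\label{lem:potential}
For all $z\in\C$ and $0<\epsilon\le1$, and for large $\rho$ and $t$,
\begin{align}
U_\rho(z)&\le C\epsilon^{-1}\big(T(e^\epsilon\rho)+A(\rho)\log\rho\big),\label{eq:pointwise}\\
\int_{t-1}^t\frac{U_{e^s}(z)}{a(s)}\,ds&\le Ct.\label{eq:average}
\end{align}
\end{lemma}

\begin{proof}
Let $|\zeta|<\rho\le\rho'$. If $|z|<\rho'$, then $-\log|z-\zeta|\le g_{\rho'}(z,\zeta)-\log(\rho'-|z|)$. If $|z|>\rho'$, then $|z-\zeta|\ge|z|-\rho'$, which is at least $|z|/2$ when $|z|\ge2\rho'$. Integrating in $\zeta$ we get
\begin{equation}\label{eq:UG}
U_\rho(z)\le G_{\rho'}(z)+A(\rho)\Big(C\log\rho'+\log^+\frac1{|\rho'-|z||}\Big).
\end{equation}
For \eqref{eq:pointwise}, choose $\rho'\in\{\rho,e^\epsilon\rho\}$ with $|\log|z/\rho'||\ge\epsilon/2$, and use \eqref{eq:harnack}.

For \eqref{eq:average} take $\rho'=\rho=e^s$. The second term of \eqref{eq:UG} contributes at most $Ct$, so it remains to integrate $G_{e^s}(z)/a(s)$. Put $x=\log|z|$. The integrand vanishes for $s\le x$. If $x\le t-2$, it is at most $4t$ by \eqref{eq:tau} and \eqref{eq:harnack}. If $t-2<x<t$, let $\sigma\in(0,2]$ be maximal with $\tau(x+\sigma)\le2\tau(x)$. For $x<s\le x+\sigma$ we have
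$$
G_{e^s}(z)\le G_{e^{x+\sigma}}(z)\le8\tau(x)/\sigma\le8t\,a(s)/\sigma,
$$
so these $s$ contribute at most $8t$. For $x+\sigma<s\le t$ we have $\tau(s)\le2(\tau(s)-\tau(x))\le2(s-x)a(s)$, and hence $G_{e^s}(z)\le4\tau(s)/(s-x)\le8a(s)$.
\end{proof}

\subsection{A single H\'enon map}

The exceptional set comes from a growth lemma of Borel type. Put $p(t)=\tau(t)/t$, and recall that $p(t)\to\infty$.

\begin{lemma}\label{lem:borel}
There is a set $E\subset\mathbb R$ of finite measure with the following property. Let $t\notin E$ be large, and put $P=p(t)$ and $\epsilon=P^{-1/4}$. Then $\tau(t+2\epsilon)\le2\tau(t)$, and
\begin{equation}\label{eq:borel}
a(t+\sigma)-a(t-\sigma)\le8\sigma P^{1/20}\big(a(t)+t\big)\qquad\text{for }0<\sigma\le\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Put $q=a/t=p'+p/t$ and $\beta=p+q$. By \eqref{eq:tau}, on some half-line $[t_0,\infty)$ we have $p\ge1$, $p'\ge0$ and
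$$
\beta'=\frac{a'}t+\frac{(t-1)a-\tau}{t^2}\ge0 .
$$
Let $\kappa=1/40$. We claim that
$$
w=\frac{p'}{p^{1+\kappa}}+\frac{\beta'}{\beta^{1+\kappa}}+\frac{a'}{\beta^\kappa(a+t)}
$$
is integrable on $[t_0,\infty)$. Only the last term needs an argument. We have
$$
\frac{a'}{a+t}=\big(\log(1+q)\big)'+\frac q{t(1+q)} .
$$
As $0\le q\le\beta$, integration by parts shows that the integrals of $\beta^{-\kappa}(\log(1+q))'$ over $[t_0,t_1]$ are bounded above, independently of $t_1$. The function $\beta^{-\kappa}q/(t(1+q))$ is at most $t^{-1-\kappa/2}$ where $p\ge\sqrt t$. Where $p<\sqrt t$ it is at most $p'/t+p/t^2\le p'/p^2+t^{-3/2}$. This proves the claim.

Extend $w$ by zero, and let $E$ be the set where its Hardy--Littlewood maximal function exceeds $1$. Then $E$ has finite measure, and for $t\notin E$ we have $\int_{t-\sigma}^{t+\sigma}w\le2\sigma$ for all $\sigma>0$. In particular $p'(t)\le P^{1+\kappa}$, so $\beta(t)\le P^2$ for large $t$. On $[t,t+2\epsilon]$ the functions $p^{-\kappa}$ and $\beta^{-\kappa}$ decrease by at most $4\kappa\epsilon=o(P^{-1/20})$. Hence $p(t+2\epsilon)\sim P$, which gives the first assertion, and $\beta(t+2\epsilon)^\kappa\le2P^{1/20}$. The last term of $w$ now gives
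$$
a(t+\sigma)-a(t-\sigma)\le4\sigma P^{1/20}\big(a(t+\sigma)+t+\sigma\big).
$$
Since $\epsilon P^{1/20}\to0$, this implies \eqref{eq:borel}.
\end{proof}

\begin{lemma}\label{lem:good}
Let $t,P,\epsilon$ be as in Lemma \ref{lem:borel}. Put $R=e^t$ and $L=\epsilon T(R)/20=P^{3/4}t/20$. Then
\begin{enumerate}
\item $\|\mu[\chi_{R,L}]\|\ge(1-CP^{-1/5})A(R)$;
\item there is $\rho\in\{R,e^\epsilon R\}$ such that $A(\rho)\le(1+CP^{-1/5})A(R)$, and $\chi_{\rho,L}=1$ on $\{|z|\le R,\ u\le L\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n(v)$ be the number of solutions of $f=v$ in $\D_R$. If $\ell(v)>L$, Jensen's formula gives
$$
\epsilon\,n(v)\le T(e^\epsilon R)+\ell(v)-\log|f(0)-v|\le3T(R).
$$
As $\omega(\{\ell>L\})=e^{-2L}$, it follows that
\begin{equation}\label{eq:tail}
\int_{\D_R\cap\{u>L\}}f^*\omega\le3\epsilon^{-1}T(R)e^{-2L}\le CL^2e^{-2L}\le1\le A(R)/P.
\end{equation}

Suppose first that $a(t)\ge t$. Then \eqref{eq:borel} gives $A(e^{\pm\epsilon}R)=(1+O(P^{-1/5}))A(R)$. Both assertions follow from Lemma \ref{lem:cutoff} and \eqref{eq:tail}, with $\rho=e^\epsilon R$.

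Suppose now that $a(t)<t$. Let $\rho'=e^\epsilon R$ and $|z|=R$. For $|\zeta|=e^s<\rho'$ we have
$$
g_{\rho'}(z,\zeta)\le\log\frac{2\rho'}{|R-e^s|}\le C+\log\frac1\epsilon+\log^+\frac\epsilon{|s-t|}.
$$
Therefore, by \eqref{eq:borel},
$$
G_{\rho'}(z)\le\Big(C+\log\frac1\epsilon\Big)a(t+\epsilon)+\int_0^\epsilon\frac{a(t+\sigma)-a(t-\sigma)}\sigma\,d\sigma\le Ct\log P\le L.
$$
On the other hand $H_{\rho'}(z)\ge5L$ by \eqref{eq:harnack}. Thus $u\ge4L$ on $\partial\D_R$, and so $H_R\ge4L$. It follows that $\chi_{R,L}=1$ on $\{|z|\le R,\ u\le L\}$. This gives (2) with $\rho=R$, and (1) follows from \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$ be large with $\log R\notin E$, and use the notation of Lemma \ref{lem:good}. Put
$$
\chi^-=\chi_{R,L},\quad m^-=\|\mu[\chi^-]\|,\qquad\chi^+=\chi_{\rho,L},\quad m^+=A(\rho).
$$
Then $m^\pm=(1+O(P^{-1/5}))A(R)$. By Lemma \ref{lem:borel} and \eqref{eq:tau} we have $T(e^\epsilon\rho)\le2A(R)\log R$, so \eqref{eq:pointwise} gives
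$$
U_R\le U_\rho\le CP^{1/4}A(R)\log R.
$$
By Lemma \ref{lem:cutoff}, the cutoff $\chi^\pm$ is of type $(m^\pm,b,L/2)$ with $b=CP^{1/4}\log R$. The corresponding $\theta$ is $O(P^{-1/4})$. Since $L\ge\ell(R^2)$, the two parts of Proposition \ref{prop:entropy} apply to $\chi^-$ and $\chi^+$ respectively. They give $h(F,R)=\log A(R)+O(P^{-1/5})$.
\end{proof}

\subsection{Compositions}

The bound $b$ used above for one factor may exceed the value of $L$ available for another. We remove this obstacle by averaging over the radius.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Fix $0<\epsilon\le1/2$ with $e^{2\epsilon}\le\lambda$, and put $t=\log R$. Let $P$ be the minimum of $T(R/e,f_j)/t$ over the transcendental factors, and put $L=\sqrt P\,t$. We construct cutoffs of type $(m_j,C\epsilon^{-1}t,L/2)$, so that $\theta\to0$ as $R\to\infty$. For polynomial factors $A(\lambda^{\pm1}R,f_j)\to\deg f_j$, so it suffices to consider a transcendental factor $f=f_j$.

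For the upper bound take $\chi_j=\chi_{e^\epsilon R,L}$ and $m_j=A(e^{2\epsilon}R)$. By Lemma \ref{lem:cutoff}, \eqref{eq:pointwise} and \eqref{eq:tau}, this cutoff has the required type, and for large $R$ it satisfies the hypotheses of Proposition \ref{prop:entropy}(2).

For the lower bound let $I=[t-\epsilon,t]\setminus E$. For large $t$ its measure $|I|$ is at least $\epsilon/2$. Define $\chi_j\ge0$ by
$$
\chi_j^2=\int_I\chi_{e^s,L}^2\,d\pi(s),\qquad d\pi(s)=\frac{a(t-\epsilon)}{|I|\,a(s)}\,ds .
$$
Then $\chi_j$ is Lipschitz, is at most $1$, and vanishes outside $\D_R$. The Cauchy--Schwarz inequality gives $\nu[\chi_j]\le\int_I\nu[\chi_{e^s,L}]\,d\pi(s)$. For $s\in I$ we have $L\le p(s)^{3/4}s/20$, and $\chi_{\rho,L}$ increases as $L$ decreases. Hence Lemma \ref{lem:good}(1) gives
$$
m_j:=\|\mu[\chi_j]\|=(1-o(1))\,a(t-\epsilon).
$$
Integrating the inequalities of Lemma \ref{lem:cutoff} against $\pi$ and using \eqref{eq:average}, we find that $\chi_j$ has the required type. Proposition \ref{prop:entropy}(1) completes the proof.
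\end{proof}

\section{An ergodic measure of infinite entropy}\label{section:ergodic}

In the rest of the paper $F$ is a single transcendental H\'enon map. A \emph{horseshoe} is a locally maximal hyperbolic set on which $F$ is conjugate to an infinite irreducible subshift of finite type.

The map $F$ has horseshoes of arbitrarily large entropy. Indeed, Theorem \ref{thm:main} and the Variational Principle give compactly supported ergodic measures of arbitrarily large entropy. By Ruelle's inequality for $F$ and $F^{-1}$, one of the two complex Lyapunov exponents of such a measure is positive and the other is negative. By Katok's theorem (\cite{Katok}, see \cite[Theorem 3.3]{ACW}), every neighborhood of the support of an ergodic hyperbolic measure of positive entropy contains horseshoes whose entropy approaches that of the measure.

We first connect these horseshoes to each other. For polynomial maps the following result is due to Bedford, Lyubich and Smillie \cite{BLS}.

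\begin{prop}\label{prop:homoclinic}
For any two saddle cycles $\OO,\OO'$ of $F$, the manifolds $W^u(\OO)$ and $W^s(\OO')$ have a transverse intersection.
\end{prop}

\begin{lemma}\label{lem:unstable}
Let $R_i\to\infty$. There are holomorphic embeddings
$$
R_i\cdot(g_i^u,e_i^u)\colon\D\to W^u(\OO),\qquad R_i\cdot(e_i^s,g_i^s)\colon\D\to W^s(\OO')
$$
such that $e_i^u,e_i^s\to0$ uniformly, while $(g_i^u)$ and $(g_i^s)$ have no normal subsequence.
\end{lemma}

\begin{proof}
Exchanging the coordinates conjugates $F^{-1}$ to a transcendental H\'enon map, so we only treat $W^u$. Let $N$ be the period of $\OO$ and $\lambda$ its unstable multiplier. Let $\zeta\mapsto(z_1(\zeta),z_0(\zeta))$ be the linearizing parametrization of the unstable manifold of a point of $\OO$. The entire functions $z_n$ given by \eqref{eq:orbit} satisfy $z_{n+N}(\zeta)=z_n(\lambda\zeta)$. They are not all polynomials, since $f\circ z_n$ is transcendental whenever $z_n$ is nonconstant.

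For transcendental $z_n$ define $r_n=r_n(i)$ by $M(r_n,z_n)=R_i$, where $M$ is the maximum modulus. Recall that $r_n=R_i^{o(1)}$, and that $M(cr,z_n)/M(r,z_n)\to\infty$ as $r\to\infty$ for every $c>1$. Put $\kappa=|\lambda|^{1/(2N)}$. If some of the functions are polynomials, choose $n$ such that $z_{n-1}$ is a polynomial and $z_n$ is not. Otherwise $r_0=|\lambda|r_N$, and we choose $1\le n\le N$ with $r_{n-1}\ge\kappa^2r_n$. In both cases $M(\kappa r_n,z_{n-1})=o(R_i)$. Put
$$
g_i^u(\zeta)=z_n(\kappa r_n\zeta)/R_i,\qquad e_i^u(\zeta)=z_{n-1}(\kappa r_n\zeta)/R_i .
$$
Then $g_i^u(0)\to0$ and $M(\kappa^{-1/2},g_i^u)\to\infty$, so no subsequence is normal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:homoclinic}]
We first find disks in $W^u(\OO)$ and $W^s(\OO')$ with an isolated intersection.

In the quasi-normal case take zeros $\alpha_i\to\infty$ of $f$ and put $R_i=|\alpha_i|$. By Lemma \ref{lem:qn}, after passing to a subsequence there are two disks with disjoint closures in $\D_2$, centered at $0$ and at $\lim\alpha_i/R_i$, on whose boundaries $\tilde f_{R_i}\to\infty$. For large $i$ each contains a zero of $\tilde f_{R_i}$, and by Theorem \ref{thm:ahlfors} the function $g_i^u$ has an island over one of them. The function $g=\tilde f_{R_i}\circ g_i^u-\delta e_i^u$ has modulus greater than $3$ on the boundary of this island, and less than $1$ somewhere inside. Hence $(g,g_i^u)$ parametrizes a nonempty closed analytic curve in $\D_3\times\D_3$, contained in $\D_3\times\D_2$ and in $R_i^{-1}W^u(\OO)$. In the same way $R_i^{-1}W^s(\OO')$ contains such a curve lying in $\D_2\times\D_3$. A horizontal and a vertical curve in a bidisk meet in a finite set, and their intersection number is the product of their degrees (see \cite{Dujardin}). This gives the required intersection.

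In the other case choose $R_i\to\infty$ and points $x_1,\dots,x_9$ near which no subsequence of $(\tilde f_{R_i})$ is normal. Choose $r$ so that the disks $Q_j=\D_{2r}(x_j)$ have disjoint closures. Consider the following four conditions on a pair $(j,l)$:
\begin{itemize}
\item $g_i^u$ has a simple island over $Q_j$;
\item $g_i^s$ has a simple island over $Q_l$;
\item $\tilde f_{R_i}$ has an inverse branch $\psi_1\colon Q_l\to\D_r(x_j)$;
\item $\tilde f_{R_i}$ has an inverse branch $\psi_2\colon\delta Q_j\to\D_r(x_l)$.
\end{itemize}
By Theorem \ref{thm:ahlfors}, for large $i$ each condition fails for at most $18$ of the $81$ pairs, so some pair satisfies all four. Put $v^u=e_i^u\circ(g_i^u)^{-1}$ and $v^s=e_i^s\circ(g_i^s)^{-1}$. For large $i$ the map
$$
(\xi_1,\xi_2)\mapsto\big(\psi_1(\xi_2+\delta v^u(\xi_1)),\ \psi_2(\delta\xi_1+v^s(\xi_2))\big)
$$
sends $\overline{\D_r(x_j)}\times\overline{\D_r(x_l)}$ holomorphically into its interior, so it has exactly one fixed point. The four numbers $R_iv^u(\xi_1)$, $R_i\xi_1$, $R_i\xi_2$, $R_iv^s(\xi_2)$ then satisfy \eqref{eq:orbit}, and give an isolated intersection.

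To obtain transversality we argue as in \cite[Lemma 6.4]{BLS}. Suppose that $\OO'$ lies in a horseshoe and that the intersection is tangential. In local coordinates the stable disk is $\{y=0\}$ and the unstable disk is $\{y=x^m\}$. Since $\OO'$ has transverse homoclinic points, the inclination lemma shows that $\{y=0\}$ is a limit of disks of $W^s(\OO')$ disjoint from it. Such a disk has the form $\{y=\eta(x)^m\}$, with $\eta$ small and zero-free. The solution of $x=\eta(x)$ is a simple zero of $x^m-\eta(x)^m$, so it gives a transverse intersection. The same argument works if $\OO$ lies in a horseshoe. The general case follows from the inclination lemma, by passing through a third cycle that lies in a horseshoe.
\end{proof}

A \emph{box} at a saddle point is a holomorphic chart $\iota\colon\D^2\to\C^2$ centered at that point, which sends $\{y=0\}$ and $\{x=0\}$ to the local unstable and stable manifolds. We take it so small that the return map is $C^1$-close to its linear part. A \emph{branch} of length $n$ from $\iota$ to $\iota'$ is a holomorphic map $\Psi\colon\D^2\to\D_{1/2}^2$ such that
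$$
\Psi(x',y)=(x,y')\quad\Longrightarrow\quad F^n(\iota(x,y))=\iota'(x',y').
$$
These are crossed mappings of degree one in the sense of \cite{HO}. The graph of a branch is a connected component of the surface $\{F^n\circ\iota(x,y)=\iota'(x',y')\}\subset\D^4$. Hence distinct branches of the same length between the same boxes have disjoint graphs. We need two standard constructions.

\begin{lemma}\label{lem:branches}
\begin{enumerate}
\item There is a branch from any box to any other box.
\item Let $q$ be a periodic point in a horseshoe of entropy greater than $h$. A sufficiently small box at $q$ has at least $e^{hn}$ branches of length $n$ to itself, for arbitrarily large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a transverse intersection point given by Proposition \ref{prop:homoclinic}. By the inclination lemma, suitable forward images of the disks $\iota(\D\times\{y\})$ contain disks converging to the unstable disk through this point, uniformly in $y$. Likewise, backward images of the disks $\iota'(\{x'\}\times\D)$ contain disks converging to the stable disk. Eventually they meet transversally at one nearby point, which depends holomorphically on $(x',y)$. The corresponding coordinates $x$ and $y'$ are small, so we obtain a branch.

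(2) For arbitrarily large $n$, any given neighborhood of $q$ contains at least $e^{hn}$ points $\xi$ of the horseshoe with $F^n(\xi)=\xi$. Choose this neighborhood much smaller than the box. The graph transform along the orbit of $\xi$ shows that $F^n$ maps a piece of each horizontal disk of the box onto a graph over $x'\in\D$. The piece is exponentially close to $W^s_{\rm loc}(\xi)$, and the graph to $W^u_{\rm loc}(\xi)$. This defines a branch that fixes $\iota^{-1}(\xi)$. A branch has only one fixed point, so different points $\xi$ give different branches.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Fix a box $\iota_0$. For $j\ge1$ take a small box $\iota_j$ at a periodic point of a horseshoe of entropy greater than $2\cdot4^j$, and fix one branch from $\iota_0$ to $\iota_j$ and one from $\iota_j$ to $\iota_0$. A \emph{loop of type $j$} consists of the first of these, followed by a branch of length $n_j$ from $\iota_j$ to itself, followed by the second. By Lemma \ref{lem:branches} we can choose the $n_j$ so that the total lengths $l_j$ are strictly increasing, and so that there is a finite family of at least $\exp(4^jl_j)$ loops of type $j$.

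Distribute the probability $c\,2^{-j}/l_j$ uniformly over this family, where $c$ is a normalizing constant. The mean length of a loop is then finite, while the entropy of the distribution is at least $\sum_jc\,2^{-j}4^j=\infty$. Consider the two-sided Bernoulli shift with this distribution, and let $\mathcal T$ be the tower over it whose height is the length of the current loop. It is an ergodic probability-preserving system, and it has infinite entropy by Abramov's formula.

A sequence of loops gives a sequence of branches $(\Psi_i)_{i\in\Z}$. The equations
$$
(x_i,y_{i+1})=\Psi_i(x_{i+1},y_i),\qquad i\in\Z,
$$
have a unique solution, because by the Schwarz lemma the right side contracts the supremum of the Poincar\'e distances by a factor $1/2$. The solution depends measurably on the sequence and describes an orbit of $F$. We obtain an equivariant map $\mathcal T\to\C^2$, and the image $\mu$ of the measure is invariant and ergodic.

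Record in a sequence in $\{0,1\}^\Z$ the times at which loops begin. This sequence determines the types of the loops. Together with the orbit it determines the loops themselves, since distinct branches have disjoint graphs. Thus $\mathcal T$ is isomorphic to a joining of $(F,\mu)$ with a process on two symbols, and $\infty=h(\mathcal T)\le h_\mu(F)+\log2$.
\end{proof}

\section{Saddle cycles of arbitrary order}\label{section:periodic}

Outside the quasi-normal case, Theorem \ref{thm:saddle} is proved in \cite[Section 4]{ABFP}. We therefore assume quasi-normality, and fix $N\ge3$.

\begin{lemma}\label{lem:RH}
Let $V$ be a bounded component of $f^{-1}(\D_R)$, and let $Q,Q'\subset\D_R$ be disjoint disks, with $s$ and $s'$ simple islands in $V$. Then $s+s'\ge2$. If $V$ contains an island of degree $d'\ge2$ over $Q'$, then $s+s'\ge d'$.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $f$ on $V$, and let $c,c'$ be the numbers of all islands in $V$ over $Q,Q'$. All these domains are simply connected, so the Riemann--Hurwitz formula gives $(d-c)+(d-c')\le d-1$. Moreover $2c\le d+s$ and $2c'\le d+s'$. Under the additional hypothesis $2c'\le d+s'-(d'-2)$. Both claims follow.
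\end{proof}

We will construct inverse branches $\psi_n$ of $f$ on disks $Q_n$, and closed disks $B_n\subset Q_n$, for $n\in\Z/N\Z$, such that
\begin{equation}\label{eq:closing}
\psi_{n+1}(B_{n+1})+\delta\,\psi_{n-1}(B_{n-1})\subset B_n .
\end{equation}
Brouwer's theorem on $\prod B_n$ then gives an $N$-periodic solution $z_n\in\psi_n(B_n)$ of \eqref{eq:orbit}. Put $\lambda_n=f'(z_n)$. Expanding the product of the Jacobian matrices gives
$$
\operatorname{tr}DF^N=\lambda_0\cdots\lambda_{N-1}\sum_M\ \prod_{\{n,n+1\}\in M}\frac{-\delta}{\lambda_n\lambda_{n+1}},
$$
where $M$ runs over all sets of disjoint pairs of cyclically consecutive indices, including the empty set. Since $\det DF^N=\delta^N$, the cycle is a saddle as soon as all the products $|\lambda_n\lambda_{n+1}|$ are large enough.

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
Let $s(R)$ be the number of simple islands over $\D_{R/4}$ in $V(2R)$. Suppose first that $s(R)\to\infty$ along a sequence of radii tending to infinity. Take $Q_n=\D_{R/4}$, $B_n=\overline\D_{R/8}$, and any $N$ distinct inverse branches with values in $V(2R)\subset\D_{o(R)}$. Then \eqref{eq:closing} holds, and $\lambda_n\to\infty$ by the Cauchy estimates. This gives at least $\binom{s(R)}N$ saddle cycles of exact period $N$, and we are done.

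We may thus assume that $s(R)$ is bounded for large $R$. Apply Lemma \ref{lem:RH} with the island $V(R/4)$, whose degree tends to infinity. For every large $w$ we can then fix $2N$ inverse branches $\psi\colon\D_{|w|/2}(w)\to V(2|w|)$ with disjoint images. We call $p=\psi(w)$ a \emph{child} of $w$, and $\sigma=|w\psi'(w)|/2$ its \emph{size}. As $w\to\infty$ we have $p\to\infty$ and $p=o(|w|)$. By Koebe's theorems, the disks $\D_{\sigma/4}(p)$ of the different children are disjoint and omit $0$, so that $\sigma\le4|p|$. Moreover
\begin{equation}\label{eq:koebe}
|\psi(w')-p|\le4\epsilon\sigma,\quad|\psi'(w')|\le\frac{24\sigma}{|w|}\qquad\text{if }|w'-w|\le\frac{\epsilon|w|}2,\quad\epsilon\le\frac12.
\end{equation}
For each large zero $\alpha$ of $f$ we will find a saddle cycle with $z_0\sim\alpha$ and $z_1,\dots,z_{N-1}=o(|\alpha|)$. Its exact period is $N$, so this proves the theorem. All limits below are taken as $\alpha\to\infty$.

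\smallskip
\emph{Step 1: choice of children.} Put $p_0=q_N=\alpha$. For $0<n<N$ let $p_n$ be a child of $\delta p_{n-1}$, of size $\sigma_n$, and let $q_n$ be a child of $q_{n+1}$, of size $\sigma_n'$. Make all these choices uniformly and independently at random. With $c=\min(1,|\delta|)/4$, define the disks
$$
\Omega_0=\D_{c\max(\sigma_1,\sigma'_{N-1})}(p_1+\delta q_{N-1}),\qquad
\Omega_v=\D_{c\max(\sigma_{v-1},\sigma'_{v+1})}(q_{v+1}+\delta p_{v-1}),
$$
where $2\le v\le N-2$. Note that $\Omega_0\subset\D_{|\alpha|}$. We call $\Omega_0$ \emph{bad} if it has no simple island in $W(\alpha)$. Put $r_v=\min(|p_{v-2}|,|q_{v+2}|)$ and $K=2+|\delta|$. We call $\Omega_v$ \emph{bad} if it lies in $\D_{Kr_v}$ and has no simple island in $V(Kr_v)$.

Given $p_{v-2}$ and $q_{v+2}$, there are $4N^2$ equally likely pairs $(p_{v-1},q_{v+1})$. By Lemma \ref{lem:RH}, two pairs giving disjoint disks $\Omega_v$ cannot both be bad. For fixed $q_{v+1}$, the children $p_{v-1}$ with $\sigma_{v-1}\ge\sigma'_{v+1}$ give disjoint disks, and the same holds with the roles exchanged. Hence at most $4N$ pairs are bad, and $\Omega_v$ is bad with probability at most $1/N$. The same is true for $\Omega_0$. There are $N-2$ disks, so we can fix a choice for which none is bad.

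\smallskip
\emph{Step 2: choice of branches.} If $N\ge4$, let $v\in[2,N-2]$ be the largest index with $|q_{v+1}|\le|p_{v-2}|$; the index $2$ has this property. Then also $|p_{v-1}|\le|q_{v+2}|$, either by maximality or because $q_{v+2}=\alpha$. Thus $|p_{v-1}|,|q_{v+1}|\le r_v$, and so $\Omega_v\subset\D_{Kr_v}$. If $N=3$, put $v=3/2$ and ignore what is said about the index $n=v$.

For $n\in\{0,v\}$ let $Q_n=\Omega_n$, let $\psi_n$ be the inverse branch onto a simple island provided by Step 1, and put $\epsilon_n=1/2$. For $0<n<v$ let $\psi_n$ be the branch defining $p_n$, with domain $Q_n$, and put $\epsilon_n=64^n\epsilon$. For $v<n<N$ use the branch defining $q_n$, and put $\epsilon_n=64^{N-n}\epsilon$. Here $\epsilon>0$ is fixed with $8(1+|\delta|)64^N\epsilon\le c$. Let $B_n$ be the closed disk concentric with $Q_n$ whose radius is $\epsilon_n$ times that of $Q_n$.

We check \eqref{eq:closing}. Take any points $z_n\in\psi_n(B_n)$. By Lemma \ref{lem:qn} we have $z_0-\alpha=o(|\alpha|)$ and $z_v=o(r_v)$. Let $0<n<v$. Then $z_{n+1}=o(|p_{n-1}|)$, and $|z_{n-1}-p_{n-1}|\le\epsilon_n|p_{n-1}|/4$. For $n\ge2$ the latter follows from \eqref{eq:koebe} and $\sigma_{n-1}\le4|p_{n-1}|$. Hence $z_{n+1}+\delta z_{n-1}\in B_n$. The indices $v<n<N$ are treated in the same way. For $n\in\{0,v\}$ the inclusion follows from \eqref{eq:koebe} and the choice of $\epsilon$.

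\smallskip
\emph{Step 3: the cycle is a saddle.} By \eqref{eq:koebe},
$$
|\lambda_n|\ge\frac{|\delta p_{n-1}|}{24\sigma_n}\to\infty\quad(0<n<v),\qquad
|\lambda_n|\ge\frac{|q_{n+1}|}{24\sigma_n'}\to\infty\quad(v<n<N).
$$
The Cauchy estimates for $\psi_0$ and $\psi_v$ give
$$
|\lambda_0|\,\frac{\max(\sigma_1,\sigma'_{N-1})}{|\alpha|}\to\infty,\qquad
|\lambda_v|\,\frac{\max(\sigma_{v-1},\sigma'_{v+1})}{r_v}\to\infty .
$$
The indices $0$ and $v$ are not consecutive, so $\lambda_n\lambda_{n+1}\to\infty$ for every $n$.
\end{proof}

\section{Exceptional radii}\label{section:lacunary}

Lacunary series similar to those of \cite[Section 5]{ABFP} show that Theorem \ref{thm:main} cannot hold for all radii.

\begin{prop}
For every $\delta\neq0$ there are a transcendental function $f$ and radii $R_j\to\infty$ such that $h(F,R_j)-\log A(R_j,f)\to-\infty$.
\end{prop}

\begin{proof}
Start with $P_1(z)=z^2$. Given a polynomial $P_j$ of degree $n_j$, choose $R_j\ge2R_{j-1}$, where $R_0=1$, such that $|P_j(z)|>(1+|\delta|)R_j+2$ for $|z|\ge R_j$. Let $M_j$ be the maximum of $|P_j|+2$ on $\overline\D_{R_j}$. Choose $n_{j+1}>jn_j(1+M_j^2)^2$, and put $P_{j+1}(z)=P_j(z)+(z/R_j)^{n_{j+1}}$.

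The limit $f$ is transcendental, and $|f-P_j|\le2$ on $\overline\D_{R_j}$. Thus $|f|>(1+|\delta|)R_j$ on $\partial\D_{R_j}$, and $f$ has $n_j$ zeros inside. It follows that $F$ is H\'enon-like of degree $n_j$ on the bidisk of radius $R_j$ \cite[Section 3.1]{ABFP}, so $h(F,R_j)=\log n_j$ by \cite[Theorem 3.1]{Dujardin}. On the other hand, Parseval's formula gives $\int_{\D_{R_j}}|f'|^2dx\,dy\ge\pi n_{j+1}$. Hence $A(R_j,f)\ge n_{j+1}/(1+M_j^2)^2>jn_j$.
\end{proof}

\end{document}
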